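\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof}~}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf On intersecting families in Coxeter groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} {\small
A family of elements of a Coxeter group $W$ is \emph{intersecting} if any two
of its members have a common inversion. The basic example is a \emph{star},
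formed by the elements with a prescribed descent. We study the
Erd\H{o}s--Ko--Rado problem for such families.

For an arbitrary $W$, finite or not, we show that an intersecting family in a
finite Bruhat ideal has at most $\min\{p,q\}$ members, where $p$ and $q$ count
the elements of even and of odd length in the ideal. As a consequence, a star
is optimal in every ball and in every lower Bruhat interval.

For the groups of types $B_n$ and $D_n$, and for all products of groups of
classical types, we solve the problem at each fixed length $r$: a star is
optimal whenever $r$ is at most half the maximal length, and this range is
sharp.}
\end{quote}

\section{Introduction}\label{sec:intr}

\emph{Inversion sets} turn a Coxeter group $W$ into a set-system. An element
$w$ is determined by the set $\Inv(w)$ of reflections that shorten it, the
size of this set is the length of $w$, and the inclusion of such sets is the
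weak order. We call a family $\Fc\subseteq W$ \emph{intersecting} if
$\Inv(v)\cap\Inv(w)\ne\emptyset$ for all $v,w\in\Fc$. For a simple reflection
$s$, the elements whose inversion sets contain $s$ form an intersecting
family, the \emph{star} of $s$. The \emph{Erd\H{o}s--Ko--Rado problem} for a
finite subset $X$ of $W$ asks whether some star cuts out a largest
intersecting family in $X$.

When $W$ is the product of $n$ groups of type $A_1$, the inversion sets are
all subsets of an $n$-element set. The theorem of Erd\H{o}s, Ko and
Rado~\cite{EKR} then says that a star is optimal among the elements of length
$r\le n/2$. For the symmetric group $S_n$, the problem was raised by Fishel,
Hurlbert, Kamat and Meagher~\cite{FHKM}. They require any two members of the
family to have a nontrivial meet in the weak order. This means having a common
\emph{simple} inversion, so all upper bounds below apply to their families as
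well. They described the largest families in the whole of $S_n$, and those
among the permutations of length $r$ when $n$ is large compared with $r$. We
know of no earlier results for the other irreducible types.

This paper treats the problem for Coxeter groups in general, with no largeness
assumptions.

Our first result (Theorem~\ref{tm:ideal}) concerns an arbitrary $W$ and a
finite order ideal $D$ of the Bruhat order. It says that an intersecting
family in $D$ is not larger than either of the two parity classes of $D$. This
solves the Erd\H{o}s--Ko--Rado problem for every ball
$\{w\colon\ell(w)\le r\}$, for every lower Bruhat interval, and for the
Mallows measure. The exceptional, affine and indefinite types are all
included.

Our second result (Theorem~\ref{tm:level}) concerns the elements of one
length $r$. Let $W$ be of type $B_n$ or $D_n$, and let $N$ be the length of
its longest element. We prove that a star is optimal for all $r\le N/2$; it is
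not optimal for $N/2<r<N$. The same holds for every product of groups of types
A, B, D. The main work is in types B and D. We carry type A along because it
is needed for products and is the simplest instance of the construction. For a
single length, the problem is \emph{not} settled here for the types $E_6$,
$E_7$, $E_8$, $F_4$, $H_3$, $H_4$ or for infinite groups.

Both proofs use the inertia bound of Cvetkovi\'c~\cite{Cv}; see~\cite{GM} for
its role in the classical setting. Thus we need a symmetric matrix, of known
signature, that vanishes at all pairs with a common inversion. For ideals, the
matrix comes from the nil Hecke ring of Kostant and Kumar~\cite{KK}. It has a
triangular factorization like the one of Lindstr\"om~\cite{Lind} and
Wilf~\cite{Wilf} for semilattices. For a single length, the matrix comes from a
power of a raising operator of the weak order. Its signature is found by
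splitting the nilCoxeter algebra into cohomology rings of towers of projective
bundles and applying a theorem of de~Cataldo and Migliorini~\cite{dCM}.

The use of the hard Lefschetz theorem for extremal problems on Weyl groups
goes back to Stanley~\cite{St}. For the weak order of $S_n$, a raising
operator with the Lefschetz property is given by Gaetz and Gao~\cite{GG}.
Their operator is not self-adjoint for the pairing that we need, so we work
with a different one.

The paper has the following structure. Section~\ref{sec:prelim} collects
definitions and known facts. Section~\ref{sec:ideal} deals with Bruhat ideals.
Section~\ref{sec:level} states the theorem for a single length and reduces it
to a decomposition of the nilCoxeter algebra. The towers are constructed in
Section~\ref{sec:towers}, and the decomposition in Section~\ref{sec:decomp}.
Section~\ref{sec:illustr} gives examples. Two identities used in
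Section~\ref{sec:decomp} are verified in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(W,S)$ is a Coxeter system with $S$ finite and nonempty. We
denote by $e$ its identity, by $T$ its set of reflections, by $\ell$ the
length, and by $\le$ the Bruhat order. Standard facts on Coxeter groups can be
found in~\cite{BB}.

\subsection{Inversion sets and stars}

Put $\Inv(w):=\{t\in T\colon \ell(wt)<\ell(w)\}$. The length of $vw^{-1}$ is
the size of the symmetric difference of $\Inv(v)$ and $\Inv(w)$. Hence
\begin{equation}\label{eq:disj}
\Inv(v)\cap\Inv(w)=\emptyset
\quad\Longleftrightarrow\quad \ell(vw^{-1})=\ell(v)+\ell(w).
\end{equation}
In the definition of an intersecting family we allow $v=w$, so such a family
never contains $e$.

The set of elements of length $r$ is called the $r$-th \emph{level} of $W$,
and its size is denoted by $b_r$. For $s\in S$, let
$\St(s):=\{w\colon s\in\Inv(w)\}$. The map $w\mapsto ws$ is a bijection from
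$\St(s)$ to its complement and lowers the length by one. So the number
$\sigma_r$ of elements of $\St(s)$ in level $r$ does not depend on $s$, and
\begin{equation}\label{eq:sigma}
\sigma_r+\sigma_{r-1}=b_{r-1},\qquad
\sigma_r=b_{r-1}-b_{r-2}+b_{r-3}-\ldots
\end{equation}

\subsection{The inertia bound}

Let $Q$ be a symmetric bilinear form on a finite-dimensional real space $V$. A
subspace on which $Q$ vanishes identically meets a subspace on which $Q$ is
definite only in zero. This gives the following form of the inertia bound.

\begin{lemma}\label{lm:inertia}
If $Q$ vanishes on a subspace $U$ and is positive or negative definite on a
subspace $P$, then $\dim U\le\dim V-\dim P$.
\end{lemma}

\subsection{The nilCoxeter algebra}\label{ssec:nil}

Let $W$ be finite, with longest element $w_0$ of length $N$. The
\emph{nilCoxeter algebra} $\Nc$ is the real algebra with basis $u_w$, $w\in W$,
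in which $u_vu_w=u_{vw}$ if $\ell(vw)=\ell(v)+\ell(w)$, and $u_vu_w=0$
otherwise. It is graded by length, and $\Nc^r$ denotes its part of degree $r$.
We equip $\Nc$ with the nondegenerate symmetric form
\[
\langle u_v,u_w\rangle:=1\ \mbox{ if } w=w_0v,\qquad
\langle u_v,u_w\rangle:=0\ \mbox{ otherwise}.
\]
Let $*$ and $\dagger$ be the anti-automorphisms of $\Nc$ given by
$u_s^*=u_s$ and $u_s^\dagger=u_{w_0sw_0}$ for $s\in S$. Checking on the
generators, we obtain
\begin{equation}\label{eq:adj}
\langle af,g\rangle=\langle f,a^\dagger g\rangle\qquad(a,f,g\in\Nc).
\end{equation}

\subsection{Semismall maps}

We will consider smooth connected complex projective varieties $Z$ whose
cohomology is spanned by algebraic classes. For such a $Z$ we write
$H^j(Z)$ for the real cohomology in degree $2j$, and $H(Z)$ for the whole
ring. A morphism $\pi$ from $Z$ to a projective space is \emph{semismall} if
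the set of pairs $(z,z')$ with $\pi(z)=\pi(z')$ has dimension at most
$\dim Z$. In this case we denote by $\omega\in H^1(Z)$ the pullback of the
hyperplane class and call $(Z,\omega)$ a \emph{semismall pair}.

\begin{theorem}{\rm\cite[Th.~2.3.1]{dCM}}\label{tm:dCM}
Let $(Z,\omega)$ be a semismall pair, $m=\dim Z$ and $j\le m/2$. Then
multiplication by $\omega^{m-2j}$ is a bijection from $H^j(Z)$ to
$H^{m-j}(Z)$. Moreover, $(-1)^j\int_Z\omega^{m-2j}f^2>0$ for each nonzero
$f\in H^j(Z)$ with $\omega^{m-2j+1}f=0$.
\end{theorem}

\section{Intersecting families in Bruhat ideals}\label{sec:ideal}

In this section $W$ is arbitrary. A \emph{Bruhat ideal} is a set
$D\subseteq W$ such that $w\in D$ and $v\le w$ imply $v\in D$. We denote by
$D^+$ and $D^-$ the sets of its elements of even and odd length, respectively.

\begin{theorem}\label{tm:ideal}
Let $D$ be a finite Bruhat ideal in a Coxeter group. Then each intersecting
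family $\Fc\subseteq D$ satisfies $|\Fc|\le\min\{|D^+|,|D^-|\}$.
\end{theorem}

\begin{proof}
Let $W$ act in its geometric representation, with simple roots $\alpha_s$, and
let $K$ be the field of fractions of the symmetric algebra of this
representation. Consider the ring $\bigoplus_{z\in W}K\delta_z$ in which
$\delta_z\delta_{z'}=\delta_{zz'}$ and $\delta_zf=z(f)\delta_z$ for $f\in K$.
Its elements
\[
\partial_s:=\alpha_s^{-1}(\delta_e-\delta_s),\qquad s\in S,
\]
satisfy $\partial_s^2=0$ and the braid relations (see~\cite{KK}, and
\cite[Ch.~IV]{Hil} for the non-crystallographic dihedral groups). So the
product $\partial_w$ along a reduced word of $w$ is well defined, and
$\partial_v\partial_w=0$ unless $\ell(vw)=\ell(v)+\ell(w)$. Expanding the
product, we get
\begin{equation}\label{eq:triang}
\partial_w=\sum\nolimits_{z\le w}c_{w,z}\,\delta_z .
\end{equation}
Here each $c_{w,z}$ is a signed sum of products of reciprocals of roots, and
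$c_{w,w}$ is a single such product.

Put $\eps(z):=(-1)^{\ell(z)}$. The map
$f\delta_z\mapsto\eps(z)\delta_{z^{-1}}f$ is an anti-automorphism of our ring.
It fixes each $\partial_s$, because
$\alpha_s^{-1}+\delta_s\alpha_s^{-1}=\partial_s$. Therefore,
\[
\partial_{w^{-1}}=\sum\nolimits_z\eps(z)\,\delta_{z^{-1}}c_{w,z}.
\]
It follows that the coefficient of $\delta_e$ in $\partial_v\partial_{w^{-1}}$
is
\begin{equation}\label{eq:M}
M_{v,w}:=\sum\nolimits_z\eps(z)\,c_{v,z}\,c_{w,z}.
\end{equation}
If $v$ and $w$ have a common inversion, then $\partial_v\partial_{w^{-1}}=0$
by~\eqref{eq:disj}, and hence $M_{v,w}=0$.

Now evaluate all these functions at the point where each simple root equals 1.
No root vanishes there. Since $D$ is an ideal, for $v,w\in D$ the sum
in~\eqref{eq:M} runs over $z\in D$ only. So we obtain a factorization
$M=CEC^{\top}$ of real $D\times D$ matrices, where $C=(c_{w,z})$ and $E$ is
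diagonal with the entries $\eps(z)$. By~\eqref{eq:triang}, $C$ is triangular
with nonzero diagonal. Thus, $M$ is positive definite on a subspace of
dimension $|D^+|$ and negative definite on a subspace of dimension $|D^-|$. It
vanishes on the coordinate subspace of $\Fc$, and Lemma~\ref{lm:inertia} gives
the result.
\end{proof}

\begin{corollary}\label{cor:ball}
Let $\Fc$ be an intersecting family in a Coxeter group $W$.

{\rm(i)} For each $r$ and each $s\in S$, the family $\Fc$ has at most as many
members of length $\le r$ as $\St(s)$ has, namely $\sigma_1+\ldots+\sigma_r$.

{\rm(ii)} For $w\ne e$, at most half of the elements of the Bruhat interval
$[e,w]$ belong to $\Fc$. Equality holds for $\St(s)$ with any
$s\in S\cap\Inv(w)$.

{\rm(iii)} Let $0<q\le1$ and $W(q):=\sum_{w\in W}q^{\ell(w)}<\infty$. Then
\[
\sum\nolimits_{w\in\Fc}q^{\ell(w)}\le\frac{q}{1+q}\,W(q),
\]
with equality for each star.
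\end{corollary}

\begin{proof}
The elements of length $\le r$ form a Bruhat ideal. One of its parity classes
has size $b_{r-1}+b_{r-3}+\ldots$, which equals $\sigma_1+\ldots+\sigma_r$
by~\eqref{eq:sigma}. This gives~(i).

In~(ii), the map $v\mapsto vs$ preserves $[e,w]$, by the lifting property. It
swaps the parity classes, and it swaps $\St(s)$ with its complement.

For $q<1$, part~(iii) follows by adding up the inequalities in~(i) with the
weights $q^r-q^{r+1}$. If $q=1$, then $W$ is finite, and we take $r=N$ in~(i).
\end{proof}

\noindent{\bf Remark 1.} Since $\det M\ne0$, there is a permutation $\tau$ of
$D$ such that $\Inv(v)\cap\Inv(\tau(v))=\emptyset$ for all $v\in D$. For
products of groups $A_1$, this is a theorem of Erd\H{o}s, Herzog and
Sch\"onheim~\cite{EHS}.

\section{Intersecting families in a level}\label{sec:level}

We call a finite Coxeter group \emph{classical} if each of its irreducible
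components has type A, B or D.

\begin{theorem}\label{tm:level}
Let $W$ be classical and let $r\le N/2$. Then an intersecting family of
elements of length $r$ has at most $\sigma_r$ members. In other words, each
star is optimal in level $r$.
\end{theorem}

The range cannot be enlarged. For $N/2<r<N$, the whole level $r$ is
intersecting, since $|T|=N$. At the same time, this level is contained in no
star, since $b_r-\sigma_r=\sigma_{r+1}>0$.

To prove the theorem, we need one more notion. Let $h\in\Nc^1$. A subspace
$U\subseteq\Nc$ is called an $h$-\emph{block} if there are a semismall pair
$(Z,\omega)$, an integer $a\ge0$, a real number $\theta$, and a linear
bijection $\phi\colon H(Z)\to U$ such that
\begin{equation}\label{eq:block}
\begin{gathered}
\phi(H^j(Z))\subseteq\Nc^{j+a},\qquad \phi(\omega f)=h\phi(f),\\
\langle\phi(f),\phi(g)\rangle=\theta\int_Zfg,\qquad (-1)^a\theta>0 .
\end{gathered}
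\end{equation}
Comparing the degrees in the third relation, we see that $\dim Z=N-2a$.

\begin{prop}\label{pr:blocks}
For each classical $W$, there is $h\in\Nc^1$ such that $\Nc$ is an orthogonal
direct sum of $h$-blocks.
\end{prop}

This proposition will be proved in Sections~\ref{sec:towers}
and~\ref{sec:decomp}.

\medskip
\noindent{\bf Proof of Theorem~\ref{tm:level}.}
Take $h$ as in Proposition~\ref{pr:blocks} and consider the form
\[
Q(f,g):=\langle f,h^{N-2r}g\rangle
\]
on $\Nc^r$. It is symmetric, by~\eqref{eq:block}.

Suppose that $Q(u_v,u_w)\ne0$. Then $w_0v=zw$ for some $z$ with
$\ell(zw)=\ell(z)+\ell(w)$. This implies
\[
\Inv(w)\subseteq\Inv(w_0v)=T\setminus\Inv(v).
\]
Therefore, for an intersecting family $\Fc$ in level $r$, the form $Q$
vanishes on the span of the vectors $u_w$, $w\in\Fc$.

For $j\le r$, let $P^j$ be the kernel of $h^{N-2j+1}$ in $\Nc^j$. Apply
Theorem~\ref{tm:dCM} to each block. Its first assertion gives the Lefschetz
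decomposition
\[
\Nc^r=\bigoplus\nolimits_{j\le r}h^{r-j}P^j,\qquad
\dim h^{r-j}P^j=b_j-b_{j-1},
\]
which is orthogonal for $Q$. By its second assertion, a block with parameters
$a,\theta$ contributes to $h^{r-j}P^j$ a subspace on which $Q$ is definite,
with the sign of $(-1)^{j-a}\theta$. This sign is $(-1)^j$ for every block.

So $Q$ is definite on the sum of the summands with $j\equiv r\pmod 2$. The
dimension of this sum is
\[
b_r-b_{r-1}+b_{r-2}-\ldots=b_r-\sigma_r .
\]
Now Lemma~\ref{lm:inertia} gives $|\Fc|\le\sigma_r$. \hfill$\square$

\section{Towers of projective bundles}\label{sec:towers}

We construct varieties $Z(\bd)$ indexed by sequences $\bd=(d_1,\ldots,d_k)$ of
positive integers. They come in two kinds, distinguished by a parameter
$\nu\in\{1,2\}$. Both are of the sort used to resolve Schubert varieties in
Grassmannians; cf.~\cite{KL,Zel}. In each case we obtain a tower
\[
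Z(\bd)=Z_k\to Z_{k-1}\to\ldots\to Z_0=\mbox{point},
\]
where $Z_i\to Z_{i-1}$ is the projectivization of a vector bundle and has
fiber $\mathbb{P}^{d_i}$. The ring $H(Z_{i-1})$ is regarded as a subring of
$H(Z_i)$. We also define polynomials $c_i(x)$ with coefficients in $H(Z_i)$,
starting with $c_0(x):=1$.

\subsection{The construction}

\noindent\emph{Linear towers} ($\nu=1$). Here $d_i=i$ for all $i$. Fix
inclusions $\mathbb{C}^2\subset\mathbb{C}^4\subset\ldots$, and let $Z_i$
consist of the flags $L_1\subset\ldots\subset L_i$ with $\dim L_j=j$ and
$L_j\subset\mathbb{C}^{2j}$. So $Z_i$ is the bundle of lines in
$\mathbb{C}^{2i}/L_{i-1}$. Let $\xi$ be the first Chern class of
$(L_i/L_{i-1})^*$, and let $c_i(x)$ be the Chern polynomial of
$\mathbb{C}^{2i}/L_i$. Then $c_i(x)$ has degree at most $d_i$, and
\begin{equation}\label{eq:c1}
c_i(x)=c_{i-1}(x)\,\frac1{1-x\xi}.
\end{equation}

\noindent\emph{Orthogonal towers} ($\nu=2$). Here $\bd$ is any sequence with
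$d_i\ge d_{i-1}+2$, where $d_0:=-1$. Take nondegenerate complex quadratic
spaces $0=V_0\subset V_1\subset\ldots$ with $\dim V_i=2(d_i+1)$. Fix a maximal
isotropic subspace $M_i$ in the orthogonal complement of $V_{i-1}$ in $V_i$.

For maximal isotropic subspaces $A,B$ of $V_i$, put
$\dist(A,B):=\dim A-\dim(A\cap B)$, and call $A,B$ \emph{neighbors} if this
number is 1. Each hyperplane of $A$ lies in exactly one neighbor of $A$.

Let $Z_i$ consist of the sequences $L_0=0,L_1,\ldots,L_i$ in which each $L_j$
is a neighbor of $\tilde L_j:=L_{j-1}\oplus M_j$ in $V_j$. So $Z_i$ is the
bundle of hyperplanes $K=L_i\cap\tilde L_i$ in $\tilde L_i$. Let $\xi$ be the
first Chern class of $\tilde L_i/K$, and let $c_i(x)$ be the Chern polynomial
of $L_i^*$. The quadratic form makes the line bundles $\tilde L_i/K$ and
$L_i/K$ dual. Denoting the Chern polynomial of $K^*$ by $\kappa(x)$, we thus
have $c_{i-1}(x)=\kappa(x)(1-x\xi)$ and $c_i(x)=\kappa(x)(1+x\xi)$. Hence
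\begin{equation}\label{eq:c2}
c_i(x)=c_{i-1}(x)\,\frac{1+x\xi}{1-x\xi}.
\end{equation}
The coefficients of $x^{d_i+1}$ in $c_i(x)$ and $c_{i-1}(x)$ differ only in
sign, and the latter is zero since $L_{i-1}$ has rank at most $d_i$. So again
$c_i(x)$ has degree at most $d_i$.

\medskip
In both cases, write $c_i(x)=\gamma_0+\gamma_1x+\ldots+\gamma_dx^d$, where
$d=d_i$. By~\eqref{eq:c1} and~\eqref{eq:c2}, for $j\ge1$ the class $\gamma_j$
is $\nu\xi^j$ plus a combination of lower powers of $\xi$ over $H(Z_{i-1})$.
The projective bundle theorem now shows that $\gamma_0=1,\gamma_1,\ldots,
\gamma_d$ form a basis of $H(Z_i)$ over $H(Z_{i-1})$, and that
\begin{equation}\label{eq:push}
\int_{Z_i}\sum\nolimits_j\gamma_jf_j=\nu\int_{Z_{i-1}}f_d
\qquad(f_0,\ldots,f_d\in H(Z_{i-1})).
\end{equation}

Next, abbreviate $c:=c_i$ and $c':=c_{i-1}$. Substituting~\eqref{eq:c1}
and~\eqref{eq:c2}, one obtains the \emph{exchange relations}, for $\nu=1$ and
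$\nu=2$, respectively:
\begin{gather}
(x-y)\,c(x)c(y)=x\,c(x)c'(y)-y\,c(y)c'(x);\label{eq:E1}\\
(x-y)\bigl(c(x)c(y)-c'(x)c'(y)\bigr)
=(x+y)\bigl(c(x)c'(y)-c(y)c'(x)\bigr).\label{eq:E2}
\end{gather}

\subsection{Semismallness}

\begin{lemma}\label{lm:semismall}
Let $\omega$ be the coefficient of $x$ in $c_k(x)$. Then $(Z(\bd),\omega)$ is
a semismall pair.
\end{lemma}

\begin{proof}
The class $\omega$ is the pullback of the hyperplane class under the map
sending $(L_1,\ldots,L_k)$ to the Pl\"ucker point of $L_k$. So we have to show
that the pairs of sequences $(L_i),(L'_i)$ with $L_k=L'_k$ form a set of
dimension at most $d_1+\ldots+d_k$.

For such a pair, define $m_i$ by $\nu m_i=\dim L_i-\dim(L_i\cap L'_i)$; then
$m_0=m_k=0$. Fix both sequences up to the index $i-1$, and put $m:=m_{i-1}$
and $d:=d_i$. We assert that $m_i-m\in\{1,0,-1\}$, and that the pairs
$(L_i,L'_i)$ with a given value of $m_i$ form a set of dimension at most
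\begin{equation}\label{eq:three}
2d\ \ (m_i=m+1),\qquad d+\nu m\ \ (m_i=m),\qquad \nu(2m-1)\ \ (m_i=m-1).
\end{equation}
The first bound is trivial. For the rest, consider two cases.

\smallskip
\noindent\emph{Case 1}: $\nu=1$. Let $U:=L_{i-1}+L'_{i-1}$. Then
$\dim(L_i+L'_i)-\dim U=m_i-m+1$, and this number is $0$, $1$ or $2$. If it is
0, then $L_i,L'_i\subseteq U$, and each of them varies in a
$\mathbb{P}^{m-1}$. If it is 1, then one of these spaces, say $L_i$, is not in
$U$. Once it is chosen, $L'_i$ lies in $U+L_i$ and so varies in a
$\mathbb{P}^m$. This gives~\eqref{eq:three}.

\smallskip
\noindent\emph{Case 2}: $\nu=2$. Let $A,B$ be maximal isotropic subspaces at
distance $\rho$. Replacing $A$ by a neighbor changes the distance to $B$ by
$\pm1$. The distance can decrease only if the corresponding hyperplane of $A$
contains $A\cap B$, and such hyperplanes form a $\mathbb{P}^{\rho-1}$.

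We start with $\dist(\tilde L_i,\tilde L'_i)=2m$, replace $\tilde L_i$ by
$L_i$, and then replace $\tilde L'_i$ by $L'_i$. For the changes $(+1,-1)$,
$(-1,+1)$ and $(-1,-1)$, the dimensions are at most $d+2m$, $(2m-1)+d$ and
$(2m-1)+(2m-2)$, respectively. This gives~\eqref{eq:three} again.

\smallskip
Now define $g_i(m):=d_im-\nu m(m-1)/2$. Since $d_{i-1}\le d_i-\nu$, we have
$g_{i-1}(m)\le g_i(m)-\nu m$. Hence
\[
d_i+g_i(m_i)-g_{i-1}(m)\ \ge\ d+\nu m+g_i(m_i)-g_i(m).
\]
In each of the three cases, the right-hand side equals the corresponding bound
in~\eqref{eq:three}. Sum over $i$ and use $g_0(0)=g_k(0)=0$. We see that the
pairs of sequences with given $m_1,\ldots,m_{k-1}$ form a set of dimension at
most $d_1+\ldots+d_k$, as required.
\end{proof}

\section{Proof of Proposition~\ref{pr:blocks}}\label{sec:decomp}

The nilCoxeter algebra of a product of groups is the tensor product of their
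nilCoxeter algebras, with the product form. A product of semismall maps,
followed by the Segre embedding, is semismall. So the tensor product of an
$h$-block and an $h'$-block is an $(h\otimes1+1\otimes h')$-block. Therefore,
it suffices to consider the three infinite series.

\subsection{Commuting polynomials}

In each series we have groups $W_{n-1}\subset W_n$ with nilCoxeter algebras
$\Nc_{n-1}\subset\Nc_n$. We write $u_i$ for $u_{s_i}$, and
$\langle\,,\rangle_n$ for the form on $\Nc_n$. Define polynomials $C_n(x)$
with coefficients in $\Nc_n$ as follows.

\smallskip
\emph{Type A.} The group $W_n=S_n$ has generators $s_1,\ldots,s_{n-1}$, and
\[
C_n(x):=(1+xu_1)(1+xu_2)\cdots(1+xu_{n-1}).
\]

\emph{Type B.} The group $W_n=B_n$ has generators $s_0,\ldots,s_{n-1}$, where
$s_0s_1$ has order 4. We put $C_1(x):=1+xu_0$ and, for $n\ge2$,
\begin{equation}\label{eq:Crec}
C_n(x):=(1+xu_{n-1})\,C_{n-1}(x)\,(1+xu_{n-1}).
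\end{equation}

\emph{Type D.} The group $W_n=D_n$ has generators $s_0,\ldots,s_{n-1}$, where
$s_0$ and $s_1$ commute and are both adjacent to $s_2$. We put
$C_2(x):=(1+xu_0)(1+xu_1)$ and use~\eqref{eq:Crec} for $n\ge3$.

\smallskip
Each series starts with the trivial group ($S_1$, $B_0$, $D_1$), for which the
polynomial is 1. It is known that
\begin{equation}\label{eq:comm}
C_n(x)C_n(y)=C_n(y)C_n(x).
\end{equation}
This is due to Fomin and Stanley~\cite{FS} in type A, to Fomin and
Kirillov~\cite{FK} in type B, and to Lam~\cite{Lam} in type D.

We put $\nu:=1$ in type A and $\nu:=2$ in types B and D. The next claim will
be proved in the Appendix.

\medskip
\noindent{\bf Claim 1} ~{\em With $c=C_n$ and $c'=C_{n-1}$, and with the
factors in the order written, relation~\eqref{eq:E1} holds in type A, and
relation~\eqref{eq:E2} holds in types B and D.}

\medskip
Write $C_n(x)=\Gamma_0+\Gamma_1x+\ldots+\Gamma_dx^d$. The degree $d$ is $n-1$,
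$2n-1$ and $2n-2$ in types A, B and D, respectively. Conjugation by $w_0$
sends $s_i$ to $s_{n-i}$ in type A, swaps $s_0$ and $s_1$ in type D with $n$
odd, and is trivial otherwise. Hence $\Gamma_j^\dagger=\Gamma_j$ for all $j$.

We have $\Gamma_d=u_p$, where $p$ is the longest of the minimal
representatives of the cosets $wW_{n-1}$. These representatives are the
suffixes of the reduced words of $p$. There is exactly one of each length
$0,\ldots,d$, except that in type D there are two of length $n-1$, namely
\[
p_i:=s_is_2s_3\cdots s_{n-1},\qquad i=0,1.
\]

The longest element of $W_n$ is $p$ times the longest element of $W_{n-1}$.
Also, an element of length at most $d$ lies in the coset $pW_{n-1}$ only if it
equals $p$. So for $a\in\Nc_n$ of degree at most $d$ and $f,g\in\Nc_{n-1}$,
\begin{equation}\label{eq:top}
\langle f,ag\rangle_n=(\mbox{coefficient of $u_p$ in $a$})\cdot
\langle f,g\rangle_{n-1}.
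\end{equation}

\subsection{An additional element in type D}

In type D, define elements $\eta_n\in\Nc_n$ of degree $n-1$ by
\[
\eta_2:=u_0-u_1,\qquad \eta_n:=\eta_{n-1}u_{n-1}-u_{n-1}\eta_{n-1}.
\]
The following claim is also proved in the Appendix.

\medskip
\noindent{\bf Claim 2} ~{\em $C_n(x)\,\eta_n=\eta_n\,C_{n-1}(x)$ for all
$n\ge2$.}

\medskip
By induction, $\eta_n^*=(-1)^n\eta_n$, and swapping $u_0$ and $u_1$ changes
the sign of $\eta_n$. Hence $\eta_n^\dagger=\eta_n$.

The coefficient of $u_{p_i}$ in $\eta_n$ is $(-1)^i$, so the coefficient of
$u_{p_i^{-1}}$ is $(-1)^{n+i}$. The element $p$ has two reduced words, and its
only factorizations into two elements of length $n-1$ are $p_0^{-1}p_1$ and
$p_1^{-1}p_0$. So the coefficient of $u_p$ in $\eta_n^2$ is $2(-1)^{n-1}$.
Now~\eqref{eq:adj} and~\eqref{eq:top} give
\begin{equation}\label{eq:eta}
\langle\eta_nf,\eta_ng\rangle_n=2(-1)^{n-1}\langle f,g\rangle_{n-1}
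\qquad(f,g\in\Nc_{n-1}).
\end{equation}

\subsection{The decomposition}

The algebra $\Nc_n$ is a free right $\Nc_{n-1}$-module with basis $u_z$, where
$z$ runs over the minimal coset representatives. Modulo the submodule
generated by the representatives of length less than $j$, the element
$\Gamma_j$ is a positive multiple of the sum of those $u_z$ that have length
$j$. Similarly, $\eta_n$ is congruent to $u_{p_0}-u_{p_1}$. By triangularity,
\begin{equation}\label{eq:free}
\Gamma_0,\ldots,\Gamma_d\ \mbox{ (and $\eta_n$, in type D) form a basis of }
\Nc_n\mbox{ over }\Nc_{n-1}.
\end{equation}

Let $\bd=(d_1,\ldots,d_k)$ index a tower of the kind $\nu$. By a \emph{copy of
$\bd$} in $\Nc_n$ we mean the image of an injective linear map
$\phi\colon H(Z(\bd))\to\Nc_n$ that satisfies~\eqref{eq:block}, with the
relation $\phi(\omega f)=h\phi(f)$ replaced by
\begin{equation}\label{eq:copy}
\phi(c_k(x)f)=C_n(x)\phi(f).
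\end{equation}
Taking the coefficient of $x$ and using Lemma~\ref{lm:semismall}, we see that
each copy is a $\Gamma_1$-block. So it remains to prove the following.

\begin{lemma}\label{lm:decomp}
$\Nc_n$ is an orthogonal direct sum of copies. In type A there is one copy, of
$(1,2,\ldots,n-1)$. In type B there is one copy, of $(1,3,\ldots,2n-1)$. In
type D there is one copy of each subsequence of $(2,4,\ldots,2n-2)$.
\end{lemma}

\begin{proof}
We use induction on $n$. For the trivial group the algebra is a copy of the
empty sequence. Let $U$ be one of the copies in $\Nc_{n-1}$, with the data
$\bd,\phi,a,\theta$. Put $Z:=Z(\bd)$, and let $Z^+$ be the tower for the
sequence $(\bd,d)$. Denote by $c'(x)$ and $c(x)=\sum\gamma_jx^j$ the last
polynomials of $Z$ and $Z^+$, respectively. Define
$\phi^+\colon H(Z^+)\to\Nc_n$ by
\[
\phi^+(\gamma_jf):=\Gamma_j\phi(f),\qquad f\in H(Z),\quad j=0,\ldots,d.
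\]
By~\eqref{eq:free}, this is a bijection onto $U^+:=\bigoplus_j\Gamma_jU$. It
raises degrees by $a$. We make four observations.

\smallskip
1) Multiply the exchange relation for $c,c'$ by $f\in H(Z)$ and apply
$\phi^+$. Each term other than $c(x)c(y)f$ is transformed by using the
definition of $\phi^+$ and relation~\eqref{eq:copy} for $\phi$. It turns into
the corresponding term of the relation in Claim~1, multiplied by $\phi(f)$ on
the right. Cancelling $x-y$, we obtain
\[
\phi^+(c(x)c(y)f)=C_n(x)C_n(y)\phi(f)=C_n(x)\,\phi^+(c(y)f).
\]
The coefficients of the polynomials $c(y)f$ span $H(Z^+)$. So $\phi^+$
satisfies~\eqref{eq:copy}.

\smallskip
2) Let $f\in H(Z)$ and $g\in H(Z^+)$. Write
$\gamma_jg=\sum_l\gamma_lg_l$ with $g_l\in H(Z)$. Using~\eqref{eq:adj},
observation~1), \eqref{eq:top} and~\eqref{eq:push}, we have
\begin{multline*}
\langle\phi^+(\gamma_jf),\phi^+(g)\rangle_n
=\Bigl\langle\phi(f),\sum\nolimits_l\Gamma_l\phi(g_l)\Bigr\rangle_n\\
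=\langle\phi(f),\phi(g_d)\rangle_{n-1}
=\theta\int_Zfg_d=\frac{\theta}{\nu}\int_{Z^+}\gamma_jfg .
\end{multline*}
Thus, $U^+$ is a copy of $(\bd,d)$, with the parameters $a$ and $\theta/\nu$.

\smallskip
3) Let $U_1,U_2$ be different copies in $\Nc_{n-1}$. The first two equalities
in~2), with $f$ taken for $U_1$ and $g$ for $U_2$, show that $U_1^+$ and
$U_2^+$ are orthogonal.

\smallskip
4) In type D, consider also the map $f\mapsto\eta_n\phi(f)$. By Claim~2
and~\eqref{eq:eta}, its image $\eta_nU$ is a copy of $\bd$ in $\Nc_n$. Its
parameters are $a+n-1$ and $2(-1)^{n-1}\theta$, so the sign condition is
preserved. By~\eqref{eq:eta}, these images are orthogonal for different $U$.
Finally, let $f,g\in\Nc_{n-1}$. By Claim~2, $\Gamma_j\eta_ng=\eta_ng'$ for
some $g'\in\Nc_{n-1}$. Since $\eta_n$ has degree $n-1<d$,
\eqref{eq:top} gives
\[
\langle\Gamma_jf,\eta_ng\rangle_n=\langle f,\eta_ng'\rangle_n=0 .
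\]
So each $\eta_nU$ is orthogonal to all copies constructed in~2).

\smallskip
By~\eqref{eq:free}, $\Nc_n$ is the direct sum of the spaces $U^+$ and, in type
D, of the spaces $\eta_nU$.
\end{proof}

This proves Proposition~\ref{pr:blocks}, and with it Theorem~\ref{tm:level}.

\section{Illustrations}\label{sec:illustr}

\subsection{The group $D_4$}

Here $N=12$, and the stars have the generating function
$q(1+q+q^2+q^3)^2(1+q+\ldots+q^5)$. Theorem~\ref{tm:level} gives the following
maximal sizes $\sigma_r$ of intersecting families.
\[
\begin{array}{c|cccccc}
r&1&2&3&4&5&6\\ \hline
b_r&4&9&16&23&28&30\\
\sigma_r&1&3&6&10&13&15
\end{array}
\]
The eight subsequences of $(2,4,6)$ give blocks of dimensions $105$, $35$,
$21$, $15$, $7$, $5$, $3$, $1$, which add up to $|D_4|=192$.

\subsection{The second level of $D_3$}

Identify $D_3$ with $S_4$. The permutations of length 2 are $1342$, $2314$,
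$2143$, $1423$, $3124$. Two of them have disjoint inversion sets exactly when
they are adjacent in this cyclic list. So $Q$ is a positively weighted
adjacency matrix of a 5-cycle. It has three positive and two negative
eigenvalues, and the bound is $\sigma_2=2$. There are five optimal families,
and only three of them are stars. Thus, Theorem~\ref{tm:level} cannot be
supplemented by a general uniqueness statement, even for $r<N/2$.

\medskip
\noindent{\bf Remark 2.} For a finite dihedral group the statement of
Theorem~\ref{tm:level} is trivial: a level with $1\le r\le N/2$ consists of
two elements with disjoint inversion sets. For the exceptional groups and for
infinite groups, our results give only the bound $\sigma_1+\ldots+\sigma_r$ in
a single level, by Corollary~\ref{cor:ball}(i). We leave open whether it can
always be replaced by $\sigma_r$ (for $r\le N/2$ in the finite case).

\section*{Appendix. Proofs of claims}

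\subsection*{A.1 ~Proof of Claim 1}

Write $C:=C_n$ and $C':=C_{n-1}$. For $B_1$ and $D_2$ we have $C'=1$ and
$C(x)C(y)=C(x+y)$. Then~\eqref{eq:E2} follows by comparing the parts of
degrees 1 and 2.

In the remaining cases, put $u:=u_{n-1}$ and
\[
Y(x,y):=C(x)C(y)(1-yu).
\]
By~\eqref{eq:comm},
\[
xY(x,y)-yY(y,x)=(x-y)\,C(x)C(y).\tag{A.1}
\]

In type A, $Y(x,y)=C(x)C'(y)$, so (A.1) is exactly~\eqref{eq:E1}.

In types B and D, relation~\eqref{eq:Crec} and $u^2=0$ give
\[
Y(x,y)=(1+xu)\,C'(x)\,\bigl(1+(x+y)u\bigr)\,C'(y).
\]
Since $x\bigl(1+(x+y)u\bigr)=(x+y)(1+xu)-y$, we obtain
\[
xY(x,y)=(x+y)\,C(x)C'(y)-y(1+xu)\,C'(x)C'(y).
\]
Subtract the same equality with $x$ and $y$ swapped. Using (A.1) and the
commutation of $C'(x)$ and $C'(y)$, we get~\eqref{eq:E2}. \hfill$\square$

\subsection*{A.2 ~Proof of Claim 2}

We use induction on $n$. For $n=2$, the claim follows from
$(u_0+u_1)\eta_2=u_0u_1\eta_2=0$. For $n\ge3$, put
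\[
u:=u_{n-1},\quad A:=C_{n-1}(x),\quad B:=C_{n-2}(x),\quad
\eta:=\eta_{n-1},\quad \Theta:=u\eta u .
\]
Then $u$ commutes with $B$, and $u\eta_n=\Theta$. By induction,
$A\eta=\eta B$. Applying $*$, which fixes $A$ and $B$, we also have
$\eta A=B\eta$.

Multiply the required equality on the left by the invertible element $1-xu$.
It becomes $A(\eta_n+x\Theta)=(\eta_n-x\Theta)A$. Substituting
$\eta_n=\eta u-u\eta$ and using the relations above, we rewrite this as
\[
\eta u(A-B)+(A-B)u\eta=x\,(A\Theta+\Theta A).\tag{A.2}
\]

\noindent\emph{Case 1}: $n=3$. Here $B=1$ and $A=1+xE+x^2u_0u_1$, where
$E:=u_0+u_1$. The braid relations give $\Theta=u_0uu_0-u_1uu_1$. Then
\begin{gather*}
\eta uE+Eu\eta=2\Theta,\qquad E\Theta=u_0u_1u\eta,\qquad
\Theta E=\eta uu_0u_1,\\
u_0u_1\Theta=\Theta u_0u_1=0 .
\end{gather*}
These equalities yield (A.2) in each power of $x$.

\smallskip
\noindent\emph{Case 2}: $n\ge4$. Put $v:=u_{n-2}$, $\Omega:=\eta uv$ and
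$\Omega':=vu\eta$. We have $A=(1+xv)B(1+xv)$, whence
\[
A-B=x\bigl(vB(1+xv)+Bv\bigr)=x\bigl((1+xv)Bv+vB\bigr).
\]
Since $\Omega v=0$ and $v\Omega'=0$, we have $\Omega B(1+xv)=\Omega A$ and
$(1+xv)B\Omega'=A\Omega'$. Also $\eta uBv=\eta Buv=A\Omega$ and
$vBu\eta=vuB\eta=\Omega'A$. Therefore,
\[
\eta u(A-B)=x(\Omega A+A\Omega),\qquad
(A-B)u\eta=x(A\Omega'+\Omega'A).
\]
It remains to check that $\Omega+\Omega'=\Theta$. We have
$\eta=\eta_{n-2}v-v\eta_{n-2}$, and $\eta_{n-2}$ commutes with $u$. So
\[
\Omega+\Omega'=\eta_{n-2}\,vuv-vuv\,\eta_{n-2}
=\eta_{n-2}\,uvu-uvu\,\eta_{n-2}=u\eta u,
\]
and (A.2) follows. \hfill$\square$

\end{document}
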